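\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\tS}{\widetilde S}
\newcommand{\uS}{\underline S}
\newcommand{\vp}{\varphi}

\begin{document}
\title[Capital gains taxes in continuous time]{A compactness result for after-tax wealth and optimal investment under capital gains taxes in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

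\begin{abstract}
We prove that optimal portfolios exist in continuous-time semimartingale markets with a linear capital gains tax and the \emph{exact tax basis}, the model of P.~Dybvig and H.~K.~Koo. After-tax wealth is defined explicitly for all predictable long strategies and is a limit, in the Emery topology, of elementary lot-by-lot trading. Up to an arbitrarily small change of the tax rate, \emph{No unbounded profit with bounded risk} (NUPBR) after taxes is equivalent to the same property in a tax-exempt market. Under this condition the set of attainable claims is closed, which leads to utility duality and, under a further no-arbitrage condition, to a superhedging theorem. For several stocks a non-redundancy condition is assumed. At the critical tax rate existence can fail.
\end{abstract}
\maketitle

\section{Introduction}

A tax on capital gains falls due when a share is sold, and its amount depends on the price at which that share was bought. Under the \emph{exact tax basis} the investor chooses which shares to sell. She can thus realize losses at once and defer gains, and the state of her portfolio is the whole distribution of purchase prices. The first question of portfolio theory in this model is whether an optimal strategy exists. Without frictions the answer rests on one fact: the set of attainable claims is closed in probability~\cite{DS94,KS99}. With the exact tax basis in continuous time, closedness and existence have to our knowledge been open, even for Black--Scholes prices. We prove both for general semimartingales.

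Let us recall the main earlier steps. The value of tax timing was identified by G.~Constantinides~\cite{Con83}. The portfolio problem with exact basis was formulated in discrete time by P.~Dybvig and H.~K.~Koo~\cite{DK96} and studied numerically by V.~DeMiguel and R.~Uppal~\cite{DU05}. In continuous time, E.~Jouini, P.-F.~Koehl and N.~Touzi~\cite{JKT00} treated a deterministic price and the first-in-first-out rule. I.~Ben Tahar, H.~M.~Soner and N.~Touzi~\cite{BST07} and B.~Bian et al.~\cite{BCDQ21} replaced the exact basis by an average and characterized the value function by a partial differential equation. C.~K\"uhn and B.~Ulbricht~\cite{KU15} constructed the tax payments under the exact basis for left-continuous strategies with right limits, a class which is too small for compactness arguments. In discrete time, C.~K\"uhn~\cite{Ku19} showed that absence of arbitrage is not local in time and does not imply closedness, and he described the separating measures. The closest existence theorem is that of A.~Dimitrov and C.~K\"uhn~\cite{DK26}. It concerns finitely many periods and the rule that losses can only be carried forward. We work with the linear tax of~\cite{DK96,KU15,Ku19}, under which losses earn an immediate credit. Carry-forward rules are not treated here.

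Two difficulties arise in continuous time. First, the tax depends on the smallest position held over past intervals, while a stochastic integral sees its integrand only up to null sets. We resolve this with an essential infimum relative to a clock which charges both the jumps of the price and their compensator. Second, after-tax wealth processes cannot be concatenated, since switching between strategies realizes gains. The usual proofs of closedness therefore do not apply directly.

We write after-tax wealth as a frictionless gain plus the interest earned on deferred taxes. For frictionless gains, C.~Cuchiero and J.~Teichmann~\cite{CT15} proved that (NUPBR) implies \emph{predictable uniform tightness} (P-UT). We apply their theorem inductively along the oscillations of the price. A share with a substantial book profit must have been held during an earlier oscillation, and there the position has already been bounded. A Fatou argument for stochastic integrals, whose error terms are excluded by (NUPBR) itself, then gives compactness.

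Section~\ref{sec:setting} contains the model and the main theorems. Section~\ref{sec:book} links general and elementary strategies. Section~\ref{sec:put} derives the a priori bounds and Section~\ref{sec:compact} the compactness theorem. Section~\ref{sec:duality} treats optimal investment and superhedging, and Section~\ref{sec:examples} gives two counterexamples. The appendix collects the results on (P-UT) which we use.

\section{Setting}\label{sec:setting}

Let $(\Omega,\cF,(\cF_t)_{0\le t\le T},P)$ satisfy the usual conditions, with $\cF_0$ trivial and $\cF=\cF_T$. We write $H\bullet Y$ for the (vector) stochastic integral, $|\cdot|$ for the $\ell^1$-norm and $|Y|^*_T=\sup_{t\le T}|Y_t|$. The Emery metric is
\[
d_E(Y,Y')=\sup_{|H|\le1}E\big[|H\bullet(Y-Y')|^*_T\wedge1\big],
\]
the supremum being over predictable $H$. A set $\mathcal Y$ of semimartingales starting at $0$ satisfies (P-UT) if $\{|H\bullet Y|^*_T: Y\in\mathcal Y,\ |H|\le 1\}$ is bounded in $L^0$.

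The stock prices $S=(S^1,\dots,S^d)$ form a semimartingale with $S^i>0$ and $S^i_->0$. The bank account $B$, net of the tax on interest, is adapted, continuous and strictly increasing, with $B_0=1$. The tax rate is $\alpha\in[0,1)$, and short sales are excluded. Put
\[
\kappa=\frac{\alpha}{1-\alpha},\qquad \tS=\frac SB,\qquad A=1-\frac1B,\qquad X^\kappa=\tS-S_0-\kappa\,S\bullet A .
\]
When we vary $\kappa$, we keep $S$ and $B$ fixed. A share of stock $i$ bought at $\sigma$ and sold at $\tau\geq\sigma$ yields the discounted after-tax gain
\begin{equation}\label{eq:lot}
\frac{S^i_\tau-\alpha(S^i_\tau-S^i_\sigma)}{B_\tau}-\frac{S^i_\sigma}{B_\sigma}=(1-\alpha)G^i_{\sigma,\tau},
\quad G^i_{\sigma,\tau}:=\tS^i_\tau-\tS^i_\sigma-\kappa S^i_\sigma(A_\tau-A_\sigma).
\end{equation}
We drop the factor $1-\alpha$ from now on. This only changes the unit in which shares are counted.

\begin{definition}[see \cite{DK96}]
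An \emph{elementary strategy} $N$ consists of stopping times $0=\tau_0\le\dots\le\tau_n=T$ and bounded $\cF_{\tau_k}$-measurable random variables $N^i_{j,k}$, $j\le k$, with $N^i_{j,j}\ge\dots\ge N^i_{j,n}=0$. Here $N^i_{j,k}$ is the number of shares bought at $\tau_j$ and still held after $\tau_k$. On $]\tau_k,\tau_{k+1}]$ the \emph{position} is $\vp^i=\sum_{j\le k}N^i_{j,k}$ and the \emph{book value} is $K^N=\sum_i\sum_{j\le k}N^i_{j,k}S^i_{\tau_j}$.
\end{definition}

By~\eqref{eq:lot}, the discounted liquidation value of $N$ is
\[
V^N=\vp\bullet\tS-\kappa\,K^N\bullet A .
\]

We now extend this formula. Let $C^i$ be a predictable increasing process such that, for predictable sets $D$, we have $1_D\bullet C^i=0$ if and only if $1_D\bullet S^i=0$ and $1_D\bullet A=0$. One can take $C^i=A+\operatorname{TV}(b^i)+c^i+(x^2\wedge1)*\nu^i$, where $(b^i,c^i,\nu^i)$ are the characteristics of $S^i$. Any two choices give a.s.\ equivalent measures on $[0,T]$. Define a random measure on $[0,T]$ and a probability on $\Omega\times[0,T]$ by
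\[
\Gamma^i=dC^i+\delta_0+\sum_{u\le T}(\Delta S^i_u)^2\delta_u,\qquad
\mu^i(D)=E\Big[\frac{\Gamma^i(\{t:(\omega,t)\in D\})}{\Gamma^i([0,T])}\Big].
\]
A predictable set $D\subset\,]0,T]$ is $\mu^i$-null if and only if $1_D\bullet C^i=0$. Finally put
\[
\uS^i_{u,t}=\inf_{u\le v\le t}S^i_v,\qquad I^i_t(y)=\{u\in[0,t]:\uS^i_{u,t}>y\},\qquad 0\le y<S^i_t .
\]
The set $I^i_t(y)$ is the current excursion interval of $S^i$ above $y$. A share with basis at most $y$ must have been held throughout this interval.

\begin{definition}\label{def:strategy}
A \emph{strategy} is a predictable, $S$-integrable process $\vp$ with values in $\mathbb R^d_+$ such that $\vp_0=0$ and $(|\vp|\bullet A)_T<\infty$. Its \emph{book profit} is $U(\vp)=\sum_iU^i(\vp^i)$, where
\begin{equation}\label{eq:U}
U^i_t(\vp^i)=\int_0^{S^i_t}q^i_t(y)\,dy,\qquad q^i_t(y)=\essinf_{u\in I^i_t(y)}\vp^i_u ,
\end{equation}
and the essential infimum is taken pathwise with respect to $\Gamma^i$. With $\vp S=\sum_i\vp^iS^i$, its book value is $K(\vp)=\vp S-U(\vp)$, and its discounted liquidation value is
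\begin{equation}\label{eq:V}
V(\vp)=V^\kappa(\vp)=\vp\bullet\tS-\kappa K(\vp)\bullet A=\vp\bullet X^\kappa+\kappa\,U(\vp)\bullet A .
\end{equation}
For $x\ge0$ let $\cA(x)=\cA^\kappa(x)$ be the set of strategies with $V(\vp)\ge-x$, and let
\[
\cC(x)=\{f\in L^0_+: f\le x+V_T(\vp)\text{ for some }\vp\in\cA(x)\}.
\]
The elements of $\bigcup_x\cA(x)$ are called \emph{admissible}.
\end{definition}

Lemma~\ref{lem:U} below shows that $V(\vp)$ is well defined and concave in $\vp$. The definition is justified by our first theorem.

\begin{theorem}\label{th:approx}
\begin{enumerate}
\item If $N$ is elementary with position $\vp$, then $V^N\le V(\vp)$.
\item For every strategy $\vp$ there are elementary strategies $N^n$ with $V^{N^n}\to V(\vp)$ in the Emery topology. If $\vp$ is bounded, their positions can be chosen uniformly bounded, with $i$-th components converging to $\vp^i$ in $\mu^i$-measure.
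\end{enumerate}
\end{theorem}

Since $d(S/B^{1+\kappa})=B^{-\kappa}dX^\kappa$, the set
\[
\cX^\kappa_1=\{H\bullet X^\kappa: H\ge0\text{ is $X^\kappa$-integrable},\ H\bullet X^\kappa\ge-1\}
\]
describes a \emph{tax-exempt} long-only investor with bank account $B^{1+\kappa}=B^{1/(1-\alpha)}$. This is the bank account before tax. We use the following conditions.
\begin{description}
\item[(NUPBR)] The taxed market with parameter $\kappa$ satisfies (NUPBR) if the set $\{V^\kappa_T(\vp):\vp\in\cA^\kappa(1)\}$ is bounded in $L^0$. The set $\cX_1^\kappa$ satisfies (NUPBR) if its terminal values are bounded in $L^0$.
\item[(R)] \emph{Robust} (NUPBR): the taxed market satisfies (NUPBR) for some parameter $\kappa'\in[0,\kappa)$.
\item[(ND)] \emph{Non-redundancy}: if $H\ge0$ is bounded and predictable with $H\bullet S=0$ and $|H|\bullet A=0$, then $H^i\bullet S^i=0$ for every $i$.
\item[(L)] \emph{No sure gain from lock-in}: if $\vp$ is admissible and $V_T(\vp)\ge-x$ for a constant $x\geq0$, then $\vp\in\cA(x)$.
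\end{description}

\begin{remark}\label{rem:conditions}
\begin{enumerate}
\item (ND) always holds for $d=1$. It also holds for every It\^o semimartingale $S$, with or without jumps, if $B=\exp(\int_0^\cdot r_t\,dt)$ with $r>0$.
\item (R) is modelled on robust no-arbitrage under transaction costs~\cite{Sch04}, and (L) on a condition of M.~R\'asonyi~\cite{Ras09}.
\item If $\kappa>0$ and $\tS$ satisfies (NFLVR) for long positions, then (R) and (L) hold. For (R) take $\kappa'=0$. For (L), if $F=\{V_t(\vp)<-x\}$ had positive probability, then $1_F1_{]t,T]}\vp$ would be an admissible arbitrage for $\tS$, because $K(\vp)\ge0$.
\end{enumerate}
\end{remark}

The next theorem shows that (R) can be checked in a frictionless market. This contrasts with the non-locality of the classical no-arbitrage condition found in~\cite{Ku19}.

\begin{theorem}\label{th:nupbr}
Assume (ND) and $\kappa>0$. The following are equivalent:
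\begin{enumerate}
\item (R) holds.
\item $\cX_1^{\kappa'}$ satisfies (NUPBR) for some $\kappa'\in[0,\kappa)$.
\item For some $\kappa'\in[0,\kappa)$ there is a strictly positive c\`adl\`ag process $Z$ such that $Z(1+Y)$ is a supermartingale for every $Y\in\cX^{\kappa'}_1$.
\end{enumerate}
\end{theorem}

The main result reads as follows.

\begin{theorem}\label{th:compact}
Assume (ND) and (R), and let $x\ge0$. For every sequence $(\vp^n)$ in $\cA(x)$ there are $\psi^n\in\operatorname{conv}(\vp^n,\vp^{n+1},\dots)$ and $\vp\in\cA(x)$ such that
\[
V_\tau(\vp)\ge\liminf_nV_\tau(\psi^n)\quad\text{a.s., for every stopping time }\tau\le T .
\]
The set $\cC(x)$ is convex, bounded and closed in $L^0$.
\end{theorem}

Existence of optimal strategies and the superhedging theorem are deduced from it in Section~\ref{sec:duality}.

\section{Book profits and elementary strategies}\label{sec:book}

When a statement concerns a single stock we omit the index $i$. At a time $t$, either $\Gamma$ has an atom, or $t>0$ and $S$ is continuous at $t$. Since $A$ is strictly increasing, it follows that
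\begin{equation}\label{eq:mass}
\Gamma\big(I_t(y)\,\cap\,]t-h,t]\big)>0\qquad(y<S_t,\ h>0).
\end{equation}
Moreover $q_t(y)\ge c$ if and only if $\Gamma(I_t(y)\cap\{\vp<c\})=0$. Hence $U(\vp)$ is progressively measurable by Fubini's theorem. Formula~\eqref{eq:U} makes sense for every nonnegative predictable $\vp$ with $\vp_0=0$, and it depends only on the $\mu$-class of $\vp$.

For $\eta>0$ put $\delta=1-e^{-2\eta}$, $\rho_0=0$ and
\[
\rho_{j+1}=\inf\{t\in\,]\rho_j,T]:|\log S^i_t-\log S^i_{\rho_j}|\ge\eta\text{ for some }i\},\qquad\inf\emptyset=\infty .
\]
Almost surely only finitely many $\rho_j$ are finite. On $\{\rho_j\le T\}$ let
\[
J^i_j=I^i_{\rho_j}(e^{-\eta}S^i_{\rho_j}),\qquad \Lambda^i_j(\vp)=\essinf_{u\in J^i_j}\vp^i_u ,
\]
and let $\Lambda^i(\vp)$ be the adapted process which equals $\Lambda^i_j(\vp)$ on $[\rho_j,\rho_{j+1}[$. The interval $J^i_j\subset[0,\rho_j]$ does not depend on $\vp$, and $\Gamma^i(J^i_j)>0$ by~\eqref{eq:mass}.

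\begin{lemma}\label{lem:U}
For each stock the following assertions hold.
\begin{enumerate}
\item $U$ is increasing, positively homogeneous and superadditive, and $U(\vp\wedge k)\uparrow U(\vp)$ as $k\to\infty$.
\item For $\Gamma$-a.e.\ $t$ we have $q_t(y)\le\vp_t$ for all $y$, so $0\le U_t(\vp)\le\vp_tS_t$, and
\begin{equation}\label{eq:deep}
U_t(\vp)\le\delta\vp_tS_t+\Lambda_t(\vp)S_t .
\end{equation}
\item Let $\vp^n\to\vp<\infty$ $\mu$-a.e. Then a.s.\ $\limsup_nU_t(\vp^n)\le U_t(\vp)$ for $\Gamma$-a.e.\ $t$. If also $\zeta=\sup_n(\vp^nS\bullet A)_T<\infty$ a.s., then a.s.
\[
\limsup_n\,(U(\vp^n)\bullet A)_t\le(U(\vp)\bullet A)_t\quad\text{for all }t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is inherited from the essential infimum.

The inequality $q_t(y)\le\vp_t$ is clear at atoms of $\Gamma$. At any other $t$, the interval $I_t(y)$ contains $]s,t]$ for some rational $s<t$. For rational $s$ and $c$, the set of $t>s$ with $\essinf_{]s,t]}\vp>c$ is an interval with left endpoint $s$, and on it $\vp>c$ holds $\Gamma$-a.e. Outside these countably many null sets we get $q_t(y)\le\vp_t$.

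Now let $t\in[\rho_j,\rho_{j+1}[$ and $y_j=e^{-\eta}S_{\rho_j}$. Then $S>y_j$ on $[\rho_j,t]$ and $0<S_t-y_j\le\delta S_t$. For $y<y_j$ we have $I_t(y)\supset J_j$, hence $q_t(y)\le\Lambda_j(\vp)$. Splitting the integral~\eqref{eq:U} at $y_j$ gives~\eqref{eq:deep}.

For (iii), fix a path on which $\vp^n\to\vp$ $\Gamma$-a.e. For every interval $I$ with $\Gamma(I)>0$,
\begin{equation}\label{eq:usc}
\limsup_n\essinf_I\vp^n\le\essinf_I\vp<\infty .
\end{equation}
For $\Gamma$-a.e.\ $t$ the integrands in~\eqref{eq:U} are bounded by $\sup_n\vp^n_t<\infty$. The first claim follows from the reverse Fatou lemma. By~\eqref{eq:usc}, $\Lambda^*=\sup_{n,j}\Lambda_j(\vp^n)$ is finite, and by~\eqref{eq:deep} we have $U(\vp^n)\le\delta\vp^nS+U(\vp^n)\wedge(\Lambda^*S)$ a.e. A second application of the reverse Fatou lemma gives
\[
\limsup_n\,(U(\vp^n)\bullet A)_t\le\delta\zeta+(U(\vp)\bullet A)_t .
\]
Let $\eta\downarrow0$ along a sequence.
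\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:approx}]
Until Step 5 we can treat each stock separately.

\emph{Step 1: assertion (i).} Let $t\in\,]\tau_k,\tau_{k+1}]$. If $j\le k$ and $S_{\tau_j}\le y$, then $\tau_j<u$ for all $u\in I_t(y)$. Hence $q_t(y)\ge\sum_{j\le k}N_{j,k}1_{\{S_{\tau_j}\le y\}}$. Integrating over $y$ gives $U_t(\vp)\ge\sum_{j\le k}N_{j,k}(S_t-S_{\tau_j})$, that is, $K(\vp)\le K^N$.

\emph{Step 2: simple positions.} Let $\vp$ be bounded and constant between finitely many stopping times. For $z<\vp_t$ let $g=g_t(z)$ be the smallest time such that $\vp>z$ on $]g,t]$. By~\eqref{eq:mass}, applied at $g$ and at $t$, we have $q_t(y)>z$ if and only if $z<\vp_t$ and $y\ge\uS_{g,t}$. Fubini's theorem gives
\[
K_t(\vp)=\int_0^{\vp_t}\uS_{g_t(z),t}\,dz .
\]
This is the last-in-first-out rule with wash sales of~\cite{DK96,KU15}. Let $\pi_n$ consist of the trading times of $\vp$ and the points $kT2^{-n}$. Define $N^n$ by holding share number $z$ exactly when $\vp>z$, and by selling and rebuying it at each time of $\pi_n$ at which the price is below its basis. Then $N^n$ has position $\vp$, and
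\[
K^{N^n}_t=\int_0^{\vp_t}\min\{S_u:u\in\pi_n\cap[g_t(z),t[\,\}\,dz\longrightarrow K_t(\vp)
\]
at all continuity points of $S$. By dominated convergence $V^{N^n}\to V(\vp)$ in the Emery topology.

Call a bounded $\vp$ \emph{approximable} if there are simple $\vp^n$ with $0\le\vp^n\le\|\vp\|_\infty$ such that $\vp^n\to\vp$ in $\mu$-measure and $(U(\vp)-U(\vp^n))^+\to0$ in $P\otimes dA$-measure. Then $U(\vp^n)\to U(\vp)$ in measure by Lemma~\ref{lem:U}(iii), so $V(\vp^n)\to V(\vp)$ in the Emery topology. By Step 2, assertion (ii) holds for every approximable $\vp$.

\emph{Step 3: indicators are approximable.} Let $D\subset\,]0,T]$ be predictable. Choose finite unions $D^n$ of stochastic intervals $]\sigma,\tau]$ with $1_{D^n}\to1_D$ $\mu$-a.e. For a stopping time $\sigma$ put
\[
L^\sigma=1_{]\sigma,T]\setminus D}\bullet C,\qquad D_\sigma=\,]\sigma,T]\cap\{L^\sigma=0\}.
\]
Then $D_\sigma\subset D$ up to a $\mu$-null set. The times $\theta_p=\inf\{t:L^\sigma_t\ge1/p\}$ are predictable, and the intervals $]\sigma,\theta_p[$ decrease to $D_\sigma$. Announcing the $\theta_p$, we find stopping times $\sigma^n$ with $1_{]\sigma,\sigma^n]}\to1_{D_\sigma}$ $\mu$-a.e. Let $(\sigma_l)$ be a sequence of stopping times which contains the rational times and exhausts the jumps of $S$. Put
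\[
D^{m,n}=D^n\cup\bigcup_{l\le m}\,]\sigma_l,\sigma_l^n].
\]
For each $m$ we have $1_{D^{m,n}}\to1_D$ $\mu$-a.e. It suffices to show that
\begin{equation}\label{eq:liminf}
\liminf_m\liminf_nU_t(1_{D^{m,n}})\ge U_t(1_D)\qquad P\otimes dA\text{-a.e.}
\end{equation}
Fix a path and a continuity point $t>0$ of $S$ such that the above indicators converge at $t$ and at all jump times. Let $y<y'<S_t$ with $\Gamma(I_t(y)\setminus D)=0$. We claim that $I_t(y')\subset D^{m,n}$ for all large $m$ and all $n\ge n_0(m)$. This gives $U_t(1_{D^{m,n}})\ge S_t-y'$ and hence~\eqref{eq:liminf}.

Let $g=\inf I_t(y)<t$. Note that $0\notin I_t(y)$, because $\Gamma$ charges $0\notin D$. If $g\in I_t(y)$, then $S$ jumps at $g$, so $g=\sigma_l$ for some $l$. Thus $g\in D$ and $t\in D_{\sigma_l}$. For large $n$ we get $g\in D^n$ and $t\le\sigma^n_l$, so $[g,t]\subset D^{m,n}$ if $m\ge l$. If $g\notin I_t(y)$, then $\uS_{g,t}\le y$. By right-continuity there is a rational time $\sigma_l\in\,]g,t[$ with $\uS_{\sigma_l,t}\le y'$. Then $t\in D_{\sigma_l}$, and for large $n$ we get $I_t(y')\subset\,]\sigma_l,t]\subset D^{m,n}$ if $m\ge l$. This proves the claim.

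\emph{Step 4: bounded strategies are approximable.} For $\epsilon>0$ let $D_l=\{\vp\ge l\epsilon\}$ and $\vp_\epsilon=\epsilon\sum_{l\ge1}1_{D_l}$. Then $\vp-\epsilon\le\vp_\epsilon\le\vp$ and $U(\vp_\epsilon)\ge U(\vp)-\epsilon S$. Since the $D_l$ are nested, $U(\vp_\epsilon)=\epsilon\sum_lU(1_{D_l})$. By Step 3 and superadditivity, $\vp_\epsilon$ is approximable. A diagonal argument shows that $\vp$ is approximable.

\emph{Step 5: general strategies.} Let $\vp\wedge k$ be the componentwise truncation and put
\begin{equation}\label{eq:trunc}
\vp^{k,n}=\vp1_{\{|\vp|\le n\}}+(\vp\wedge k)1_{\{|\vp|>n\}} .
\end{equation}
This strategy is bounded. For fixed $k$ we have $\vp^{k,n}\bullet X^\kappa\to\vp\bullet X^\kappa$ in the Emery topology, and $U(\vp\wedge k)\le U(\vp^{k,n})\le U(\vp)$. By Lemma~\ref{lem:U}(i), $V(\vp^{k,n_k})\to V(\vp)$ whenever $n_k$ grows fast enough.
\end{proof}

\begin{remark}\label{rem:continuous}
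If $S$ is continuous and $x>0$, the approximation can be made solvent. For $\vp\in\cA(x)$, approximate $(1-1/m)\vp$ and stop when $V^N$ reaches $-x$. Under (ND) and (R), the set $\cC(x)$ is then exactly the closure of the set of nonnegative claims dominated by $x+V^N_T$ for some elementary $N$ with $V^N\geq-x$.
\end{remark}

\section{Robust (NUPBR) implies (P-UT)}\label{sec:put}

The following a priori bounds are the basis for Theorems~\ref{th:nupbr} and~\ref{th:compact}.

\begin{proposition}\label{prop:bounds}
Assume (ND), and let $\cX_1^{\kappa'}$ satisfy (NUPBR) for some $\kappa'\in[0,\kappa)$. Then, as $\vp$ ranges over $\cA^\kappa(1)$:
\begin{enumerate}
\item the processes $\vp\bullet X^{\kappa'}$ and $\vp\bullet X^\kappa$ satisfy (P-UT);
\item the random variables $(\vp S\bullet A)_T$ are bounded in $L^0(P)$;
\item the processes $\vp^i$ are bounded in $L^0(\mu^i)$, for every $i$.
\end{enumerate}
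In particular the taxed market with parameter $\kappa$ satisfies (NUPBR).
\end{proposition}

\begin{proof}
Put $\epsilon=\kappa-\kappa'$ and choose $\eta$ so small that $\kappa\delta\le\epsilon/2$. For $\vp\in\cA^\kappa(1)$ write $Y=\vp\bullet X^{\kappa'}$ and $\Xi=\kappa(\Lambda(\vp)S)\bullet A$. Since
\[
V(\vp)=Y-\epsilon\,\vp S\bullet A+\kappa U(\vp)\bullet A\geq-1,
\]
inequality~\eqref{eq:deep} yields
\begin{equation}\label{eq:key}
Y\ \ge\ -1-\Xi+\frac\epsilon2\,\vp S\bullet A .
\end{equation}
We show by induction on $j$ that the bounds in (i)--(iii) hold for the strategies $\vp1_{[0,\rho_j]}$, $\vp\in\cA^\kappa(1)$. For $j=0$ there is nothing to prove.

Suppose that they hold for $j$. For $l\le j$ and $c>0$,
\[
\mu^i\big(\{\vp^i>c\}\cap[0,\rho_j]\big)\ \ge\ E\Big[1_{\{\rho_l\le T,\ \Lambda^i_l(\vp)>c\}}\frac{\Gamma^i(J^i_l)}{\Gamma^i([0,T])}\Big].
\]
The quotient is strictly positive and does not depend on $\vp$. Therefore the variables $\Lambda^i_l(\vp)1_{\{\rho_l\le T\}}$, $l\le j$, are bounded in $L^0(P)$. Since $A$ is continuous, $\Xi_{\rho_{j+1}\wedge T}$ involves only these variables, so it is bounded in $L^0(P)$ as well.

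Let $\tau_a=\inf\{t:\Xi_t\ge a\}$. By~\eqref{eq:key} and the continuity of $\Xi$, the process $Y$ stopped at $\tau_a\wedge\rho_{j+1}$ belongs to $(1+a)\cX_1^{\kappa'}$. This set satisfies (P-UT) by Theorem~\ref{th:CT}. Moreover $P[\tau_a\le\rho_{j+1}\wedge T]\to0$ as $a\to\infty$, uniformly in $\vp$. Hence the stopped processes $Y^{\rho_{j+1}}$ satisfy (P-UT). Now~\eqref{eq:key} bounds $(\vp S\bullet A)_{\rho_{j+1}\wedge T}$ in $L^0$. Since $\vp\bullet X^\kappa=Y-\epsilon\,\vp S\bullet A$, we have obtained (i) and (ii) up to $\rho_{j+1}$. Lemma~\ref{lem:ND} below gives (iii).

As $P[\rho_j\le T]\to0$, the bounds hold on $[0,T]$. The last assertion follows from $V(\vp)\le\vp\bullet X^\kappa+\kappa\,\vp S\bullet A$.
\end{proof}

\begin{lemma}\label{lem:ND}
Assume (ND). Consider a set of strategies $\vp$ for which the processes $\vp\bullet X^\kappa$ satisfy (P-UT) and the variables $(\vp S\bullet A)_T$ are bounded in $L^0$. Then the components $\vp^i$ are bounded in $L^0(\mu^i)$.
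\end{lemma}

\begin{proof}
Let $\mu=\sum_i\mu^i$ and $D^i=\{d\mu^i/d\mu>0\}$, the density being taken on the predictable $\sigma$-field. We may replace $\vp^i$ by $\vp^i1_{D^i}$. If the assertion fails, there are $c>0$ and strategies $\vp^n$ in the set with $\mu(|\vp^n|\ge n)\ge c$. Put $H^n=\vp^n/(n\vee|\vp^n|)$. Then $|H^n|\le1$ and $\int|H^n|\,d\mu\ge c$. Since $1/(n\vee|\vp^n|)\le1/n$, the hypotheses give
\[
d_E(H^n\bullet X^\kappa,0)\to0,\qquad d_E(H^nS\bullet A,0)\to0 .
\]
Pass to a subsequence along which these distances are summable. As $d_E(\lambda Y,0)\le d_E(Y,0)$ for $0\le\lambda\le1$, both limits then persist for all forward convex combinations. By weak compactness in $L^2(\mu)$, some forward convex combinations converge $\mu$-a.e.\ to a bounded predictable $H\ge0$ with $H_0=0$ and $H^i=0$ off $D^i$. The $\ell^1$-norm is linear on $\mathbb R^d_+$, so $\int|H|\,d\mu\ge c$.

Dominated convergence gives $H\bullet X^\kappa=0$ and $HS\bullet A=0$. Hence $|H|\bullet A=0$. Because $dX^\kappa=B^{-1}dS-(1+\kappa)S\,dA$, also $H\bullet S=0$. By (ND) we get $H^i\bullet S^i=0$, so $H^i=0$ $\mu^i$-a.e. Thus $H=0$ $\mu$-a.e., a contradiction.
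\end{proof}

The next lemma preserves a lower bound when an integrand is split in two.

\begin{lemma}\label{lem:split}
Let $Y$ be a semimartingale with $Y_0=0$ and $Y\ge-\Xi$, where $\Xi$ is continuous and adapted. Let $D$ be predictable, $Y'=1_D\bullet Y$ and $Y''=Y-Y'$. For $a>0$ put $\sigma=\inf\{t:\Xi_t+|Y''_t|>a\}$. Then $Y'\ge-a$ on $[0,\sigma]$.
\end{lemma}

\begin{proof}
The bound is clear before $\sigma$ and at time $0$. At $\sigma>0$ one of $Y'$, $Y''$ does not jump. If $Y'$ does not jump, take the left limit. Otherwise $\Xi_\sigma+|Y''_\sigma|\le a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nupbr}]
Assume (i) with parameter $\kappa'$, and let $Y=H\bullet X^{\kappa'}\in\cX_1^{\kappa'}$. Put $Y^n=1_{\{|H|\le n\}}\bullet Y$, and stop it when $|Y-Y^n|$ exceeds $1$. By Lemma~\ref{lem:split} the stopped process is at least $-2$. Its integrand $\vp^n$ is bounded, and $V^{\kappa'}(\vp^n)\ge\vp^n\bullet X^{\kappa'}$, so $\vp^n\in\cA^{\kappa'}(2)$. Since $(\vp^n\bullet X^{\kappa'})_T\to Y_T$ in probability, (ii) follows.

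Conversely, (ii) and Proposition~\ref{prop:bounds} show that the taxed market satisfies (NUPBR) for every parameter in $]\kappa',\kappa[$. The equivalence of (ii) and (iii) is contained in Theorem~\ref{th:CT}.
\end{proof}

\section{A compactness result for after-tax wealth}\label{sec:compact}

To prove Theorem~\ref{th:compact} we first let the strategies converge almost everywhere. Their gains then split into a part which converges in the Emery topology and a remainder carried by shrinking predictable sets. The next proposition shows that the remainder cannot be profitable. It plays the role of the compactness principle of F.~Delbaen and W.~Schachermayer~\cite{DS99}, but needs no martingale measure. In this section $X=X^\kappa$.

\begin{proposition}\label{prop:remainder}
Let the taxed market satisfy (NUPBR), and let $E_k$ be predictable sets increasing to $\Omega\times[0,T]$. Let $h^k$ be strategies vanishing on $E_k$ such that $R^k=h^k\bullet X\ge-a$ for a constant $a>0$. Then $\liminf_kR^k_T\le0$ a.s.
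\end{proposition}

\begin{proof}
Otherwise there are $c>0$ and $k_1$ such that $F=\{R^k_T\ge c\text{ for all }k\ge k_1\}$ has probability $p>0$. For fixed $k$ we have $1_{E_n^c}\bullet R^k\to0$ in the Emery topology as $n\to\infty$. We can therefore choose $k_1<k_2<\dots$ with
\[
P\big[|1_{E^c_{k_{l+1}}}\bullet R^{k_l}|^*_T\ge c/2\big]\le p\,2^{-l-1},\qquad l\ge1 .
\]
Let $\widehat R^l$ be the process $1_{E_{k_{l+1}}}\bullet R^{k_l}$, stopped when $|1_{E^c_{k_{l+1}}}\bullet R^{k_l}|$ exceeds $c/2$. By Lemma~\ref{lem:split}, $\widehat R^l\ge-b$ with $b=a+c/2$. On an event of probability at least $p/2$ we have $\widehat R^l_T\ge c/2$ for all $l$.

The processes $\widehat R^l=\widehat h^l\bullet X$ are carried by the disjoint predictable sets $E_{k_{l+1}}\setminus E_{k_l}$. Their mutual brackets vanish, so integration by parts gives
\[
0\le\prod_{l\le n}\Big(1+\frac{\widehat R^l}b\Big)=1+H^n\bullet X,\qquad
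H^n=\sum_{l\le n}\frac{\widehat h^l}{b}\prod_{m\le n,\ m\ne l}\Big(1+\frac{\widehat R^m_-}b\Big).
\]
Here $H^n$ is a strategy, and $V(H^n)\ge H^n\bullet X\ge-1$. With probability at least $p/2$ we have $1+V_T(H^n)\ge(1+c/(2b))^n$. This contradicts (NUPBR).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:compact}]
By scaling we may assume $x\le1$. The set $\cA(x)$ is convex because $V$ is concave. By Theorem~\ref{th:nupbr}, the bounds of Proposition~\ref{prop:bounds} hold on it.

\emph{Step 1: the limit strategy.} A sequence of nonnegative random variables whose convex hull is bounded in $L^0$ has forward convex combinations converging a.s.\ to a finite limit~\cite[Lemma A1.1]{DS94}. We apply this successively under $\mu^1,\dots,\mu^d$ and $P$. We obtain forward convex combinations $\psi^n\in\cA(x)$ and a finite predictable $\vp\ge0$ with $\vp_0=0$ such that
\[
\psi^{n,i}\to\vp^i\quad\mu^i\text{-a.e.},\qquad\zeta:=\sup_n\,(\psi^nS\bullet A)_T<\infty\quad\text{a.s.}
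\]
By Fatou's lemma $(\vp S\bullet A)_T\le\zeta$. Changing the $i$-th components on a $\mu^i$-null set, we may assume that $\psi^n\to\vp$ everywhere. After a further change on a null set, Egorov's theorem for $\sum_i\mu^i$ provides predictable sets $E_k\uparrow\Omega\times[0,T]$ on each of which $\vp$ is bounded and $\psi^n\to\vp$ uniformly.

Put $Y^n=\psi^n\bullet X$. For fixed $k$ we have $1_{E_k}\bullet Y^n\to(\vp1_{E_k})\bullet X$ in the Emery topology. Since $(Y^n)$ satisfies (P-UT), so does the sequence $((\vp1_{E_k})\bullet X)_k$. By Lemma~\ref{lem:integrable}, $\vp$ is $X$-integrable and $(\vp1_{E_k})\bullet X\to\vp\bullet X$. As $(|\vp|\bullet A)_T<\infty$, it is also $S$-integrable, so it is a strategy. Passing to a subsequence of $(\psi^n)$ and of $(E_k)$, we may assume that
\[
Z^k:=1_{E_k}\bullet Y^k\quad\text{satisfies}\quad|Z^k-\vp\bullet X|^*_T\to0\quad\text{a.s.}
\]

\emph{Step 2: the remainder.} Let $R^k=Y^k-Z^k$ and let $\tau\le T$ be a stopping time. By~\eqref{eq:V} and Lemma~\ref{lem:U}(ii) we have $Y^k\ge-1-\kappa\,\psi^kS\bullet A$. Put
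\[
\sigma_k=\inf\{t:1+\kappa(\psi^kS\bullet A)_t+|Z^k_t|>a\}.
\]
By Lemma~\ref{lem:split}, $R^k\ge-a$ on $[0,\sigma_k]$. Proposition~\ref{prop:remainder} gives $\liminf_kR^k_{\sigma_k\wedge\tau}\le0$. On the event
\[
\{1+\kappa\zeta+\sup_k|Z^k|^*_T\le a\}
\]
all $\sigma_k$ are infinite, and its probability tends to one as $a\to\infty$. Hence $\liminf_kR^k_\tau\le0$ a.s.

\emph{Step 3: conclusion.} We have $V(\psi^k)=Z^k+R^k+\kappa U(\psi^k)\bullet A$. Steps 1 and 2 and Lemma~\ref{lem:U}(iii) give
\[
\liminf_kV_\tau(\psi^k)\le(\vp\bullet X)_\tau+\kappa(U(\vp)\bullet A)_\tau=V_\tau(\vp).
\]
In particular $V_t(\vp)\ge-x$ at all rational times and at $T$. By right-continuity $\vp\in\cA(x)$.

The set $\cC(x)$ is convex by concavity of $V$ and bounded by Proposition~\ref{prop:bounds}. Let $0\le f^n\le x+V_T(\vp^n)$ with $f^n\to f$ a.s. By concavity, $x+V_T(\psi^n)$ dominates the corresponding convex combination of the $f^n$. Thus $f\le x+V_T(\vp)$, and $\cC(x)$ is closed.
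\end{proof}

\section{Optimal investment and superhedging}\label{sec:duality}

Let $\Phi:\,]0,\infty[\,\to\mathbb R$ be strictly increasing, strictly concave and continuously differentiable, with $\Phi'(0+)=\infty$ and $\Phi'(\infty)=0$. Let $\Psi(y)=\sup_{x>0}(\Phi(x)-xy)$, and put
\begin{gather*}
u(x)=\sup_{\vp\in\cA(x)}E\big[\Phi\big(B_T(x+V_T(\vp))\big)\big],\qquad v(y)=\inf_{h\in\mathcal D}E[\Psi(yh)],\\
\mathcal D=\{h\in L^0_+:E[hB_Tf]\le1\text{ for all }f\in\cC(1)\}.
\end{gather*}

\begin{theorem}\label{th:utility}
Assume (ND) and (R). Suppose that $\limsup_{x\to\infty}x\Phi'(x)/\Phi(x)<1$ and that $u(x)<\infty$ for some $x>0$. Then for every $x>0$ the supremum $u(x)$ is attained by a strategy $\widehat\vp\in\cA(x)$, and the optimal terminal wealth is unique. The functions $u$ and $v$ are conjugate and continuously differentiable. With $y=u'(x)$, the infimum $v(y)$ is attained by some $\widehat h$, and
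\[
\Phi'\big(B_T(x+V_T(\widehat\vp))\big)=y\widehat h .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{th:compact}, the set $B_T\,\cC(1)$ is convex, solid, closed and bounded in $L^0_+$. It contains $1$, since $B_T\ge1$, and $\cC(x)=x\cC(1)$. By the bipolar theorem~\cite{BS99} it is the polar of $\mathcal D$. These are the hypotheses of the abstract duality theorems of D.~Kramkov and W.~Schachermayer~\cite[Theorems 3.1 and 3.2]{KS99}. They give all assertions, with an optimal element of $B_T\,\cC(x)$ in place of $\widehat\vp$. Any strategy whose wealth dominates this element is optimal.
\end{proof}

In particular, the Merton problem with exact tax basis has a solution for power and logarithmic utility in every Black--Scholes market with positive interest rate and nondegenerate volatility. Indeed, Remark~\ref{rem:conditions} applies, and $u$ is finite because $V(\vp)\le\vp\bullet\tS$.

We turn to pricing measures. Let $\cM$ be the set of probabilities $Q\sim P$ such that
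\begin{equation}\label{eq:M}
E_Q\Big[\frac{S^i_\tau-\alpha(S^i_\tau-S^i_\sigma)}{B_\tau}\,\Big|\,\cF_\sigma\Big]\le\frac{S^i_\sigma}{B_\sigma}
\end{equation}
for all $i$ and all stopping times $\sigma\le\tau\le T$. Equivalently, $E_Q[G^i_{\sigma,\tau}\,|\,\cF_\sigma]\le0$. For separating measures in discrete time, compare~\cite{Ku19}.

\begin{theorem}\label{th:super}
Assume (ND), (R) and (L). Then $\cM\ne\emptyset$. For $f\in L^0_+$ and $x\ge0$, there is $\vp\in\cA(x)$ with $x+V_T(\vp)\ge f$ if and only if $E_Q[f]\le x$ for all $Q\in\cM$.
\end{theorem}

\begin{proof}
Necessity follows from Proposition~\ref{prop:M} below. Consider the convex cone
\[
\mathcal G=\{g\in L^\infty:g\le V_T(\vp)\text{ for some admissible }\vp\}.
\]
By (L), a random variable $g$ with $|g|\le1$ lies in $\mathcal G$ if and only if $1+g\in\cC(1)$. By Theorem~\ref{th:compact}, the unit ball of $\mathcal G$ is therefore closed in probability. Hence $\mathcal G$ is weak-$*$-closed by the Krein--\v Smulian theorem. If $g\in\mathcal G\cap L^\infty_+$, then $ng\in\cC(1)$ for all $n$ by (L), so $g=0$.

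The Kreps--Yan theorem~\cite{Kr81,Yan80} states that a weak-$*$-closed convex cone which contains $-L^\infty_+$ and meets $L^\infty_+$ only in $0$ admits $Q_0\sim P$ with $E_{Q_0}\le0$ on the cone. By monotone convergence and Proposition~\ref{prop:M}, the equivalent probabilities with $E_Q\le0$ on $\mathcal G$ are exactly the elements of $\cM$. Thus $Q_0\in\cM$.

Let $E_Q[f]\le x$ for all $Q\in\cM$. If $f\wedge n-x\notin\mathcal G$, the Hahn--Banach theorem gives $Q\ll P$ with $E_Q\le0$ on $\mathcal G$ and $E_Q[f\wedge n]>x$. Mixing $Q$ with a small multiple of $Q_0$ gives a contradiction. So $f\wedge n\in\cC(x)$ by (L), and $f\in\cC(x)$ by closedness.
\end{proof}

The identification of the separating measures needs none of (ND), (R) and (L).

\begin{proposition}\label{prop:M}
A probability $Q\sim P$ belongs to $\cM$ if and only if $E_Q[V_T(\vp)]\le0$ for every admissible $\vp$.
\end{proposition}

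\begin{proof}
For $F\in\cF_\sigma$, buy $1_F/(1+S^i_\sigma)$ shares of stock $i$ at $\sigma$ and sell them at $\tau$. This elementary strategy has wealth at least $-1-\kappa$ and terminal wealth $1_FG^i_{\sigma,\tau}/(1+S^i_\sigma)$. By Theorem~\ref{th:approx}(i), the inequality for admissible strategies therefore implies~\eqref{eq:M}.

Conversely let $Q\in\cM$. Taking $\sigma=0$ in~\eqref{eq:M} shows that $\tS_\tau$ is $Q$-integrable for every $\tau\le T$. Hence $\tS$ is special under $Q$. There are stopping times $T_m$, increasing to $T$ and a.s.\ eventually equal to $T$, such that $\tS^{T_m}\in\mathcal H^1(Q)$ and $|S|\le m$ on $[0,T_m[$. Fix $m$ and a stopping time $\tau\le T_m$.

For elementary $N$ let $\tau^i_j(z)$ be the first $\tau_k$, $k\ge j$, with $N^i_{j,k}\le z$. This is a stopping time, and
\[
V^N_\tau=\sum_{i,j}\int_0^\infty1_{\{z<N^i_{j,j}\}}\,G^i_{\tau_j\wedge\tau,\,\tau^i_j(z)\wedge\tau}\,dz .
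\]
So $E_Q[V^N_\tau]\le0$. For a bounded strategy $\vp$ take the approximations of Theorem~\ref{th:approx}(ii). Their book values are uniformly bounded on $[0,T_m]$, and their integrals against $\tS^{T_m}$ converge in $\mathcal H^1(Q)$ by dominated convergence. Hence $E_Q[V_\tau(\vp)]\le0$.

Now let $\vp\in\cA(x)$ and $Y=\vp\bullet\tS\ge-x$. We localize as in~\cite{AS94}. In~\eqref{eq:trunc} choose $n_k$ so large that the following hold:
\begin{itemize}
\item $V(\vp^{k,n_k})\to V(\vp)$ in the Emery topology;
\item $Y^k=1_{\{|\vp|\le n_k\}}\bullet Y$ converges to $Y$ uniformly, a.s.;
\item $((\vp\wedge k)1_{\{|\vp|>n_k\}})\bullet\tS^{T_m}\to0$ in $\mathcal H^1(Q)$.
\end{itemize}
Put
\[
\sigma_a=T_m\wedge\inf\{t:|Y_t|+\sup_k|Y^k_t|+(\vp S\bullet A)_t>a\}.
\]
The jump of $Y^k$ at $\sigma_a$ is $0$ or $\Delta Y_{\sigma_a}\ge-x-a$, so $Y^k_{\sigma_a}\ge-x-2a$. Also $(K(\vp^{k,n_k})\bullet A)_{\sigma_a}\le a$. Thus $V_{\sigma_a}(\vp^{k,n_k})$ is bounded below by a constant plus a term which tends to $0$ in $L^1(Q)$. Fatou's lemma gives $E_Q[V_{\sigma_a}(\vp)]\le0$. Let $a\to\infty$ and then $m\to\infty$, and use Fatou's lemma with $V(\vp)\ge-x$.
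\end{proof}

\section{Two counterexamples}\label{sec:examples}

In both examples $T=2$, $B_t=e^t$ and $\kappa>0$. The first shows that (R) cannot be replaced by absence of arbitrage at the given tax rate. Its mechanism, a free purchase whose useful size is revealed only later, is known in discrete time~\cite{Sch04,Ku19,DK26}.

\begin{example}
There is a market with one continuous stock and $\cM\ne\emptyset$ in which logarithmic utility has a finite supremum which is not attained.

Under a probability $Q$, let $\xi\ge1$ be unbounded. Let $W$ vanish on $[0,1]$ and be, from time $1$ on, an independent Brownian motion stopped on reaching $\pm1$. The filtration is trivial before time $1$ and is generated by $\xi$ and $W$ afterwards. Choose $0<h<1\wedge\kappa A_1$ and put
\[
M=hW/\xi,\qquad S=B(1+\kappa A+M),\qquad dP=(1+hW_2)\,dQ .
\]
The price increases deterministically on $[0,1]$ from $S_0=1$, and $S>e$ on $[1,2]$. Since $G_{\sigma,\tau}=M_\tau-M_\sigma-\kappa(S_\sigma-1)(A_\tau-A_\sigma)$, we have $Q\in\cM$.

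For every strategy, $V(\vp)=\vp\bullet M-\kappa(K(\vp)-\vp)\bullet A$. Here $K(\vp)\ge\vp$ a.e., because $q_t(y)=0$ for $y<1$. There is a nondegenerate deterministic interval $J\subset\,]0,1[$ contained in $I_t(y)$ for all $t>1$ and $y<2$. With the constant $c=\essinf_J\vp$ we get
\begin{equation}\label{eq:ex}
K_t(\vp)-\vp_t\ge(\vp_t-c)^+\qquad\text{for a.e. }t>1 .
\end{equation}
For $\vp\in\cA(1)$, the process $\vp\bullet M\geq-1$ is a $Q$-supermartingale. The inequality $\log z\le z-1$ gives
\[
E[\log(1+V_2(\vp))]\le E[\log(1+hW_2)]+E_Q[V_2(\vp)]\le E[\log(1+hW_2)].
\]
The bound is approached by buying $n$ shares at time $0$ and keeping $\xi\wedge n$ of them after time $1$, which yields $(1\wedge n/\xi)hW_2$. Equality would force $V_2(\vp)=hW_2$ and $K(\vp)=\vp$ a.e. Then $\vp\bullet M=hW$, so $\vp=\xi$ a.e.\ while $W$ moves. By~\eqref{eq:ex} this gives $\xi\le c$, a contradiction.
\end{example}

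The second example shows that (ND) cannot be dropped from Theorem~\ref{th:nupbr}. It is the classical tax straddle~\cite{Con83,Sti83}.

\begin{example}
Let $2\kappa/3<\kappa'<\kappa$, let $\xi$ be a fair sign revealed at time $1$, and put $S^{1},S^{2}=B^{1+\kappa'}(1\pm\frac12\xi1_{[1,2]})$. Then $S/B^{1+\kappa'}$ is a martingale, so $\cX_1^{\kappa'}$ satisfies (NUPBR). Hold one share of each stock across the jump, and afterwards keep only the one which has risen. Then $\vp\bullet X^{\kappa'}=0$, and $K(\vp)=e^{1+\kappa'}\le\frac23\vp S$ on $]1,2]$. Hence $V(\vp)=(\kappa'\vp S-\kappa K(\vp))\bullet A$ is nonnegative and $V_2(\vp)>0$. So (NUPBR) fails for the parameter $\kappa$, and therefore for all smaller ones.
\end{example}

\appendix
\section{The (P-UT) property}

The (P-UT) property goes back to C.~Stricker~\cite{Str85}. It is usually stated with simple integrands and without the supremum over time, which gives an equivalent condition.

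\begin{theorem}\label{th:CT}
Let $X$ be an $\mathbb R^d$-valued semimartingale, and let $\cX_1$ be the set of integrals $H\bullet X\ge-1$ with $H\ge0$. Then $\cX_1$ satisfies (NUPBR) if and only if there is a strictly positive c\`adl\`ag process $Z$ such that $Z(1+Y)$ is a supermartingale for all $Y\in\cX_1$. In this case $\cX_1$ satisfies (P-UT).
\end{theorem}

\begin{proof}
The equivalence is~\cite[Theorem 4.12]{KK07}. The set $\cX_1$ is convex and stable under concatenation with nonnegative bounded predictable weights. It is closed in the Emery topology because the constraint is a polyhedral cone~\cite[Corollary 4.7]{CS11}. For such sets, (NUPBR) implies (P-UT) by~\cite[Theorem 3.3(i)]{CT15}.
\end{proof}

Decompose a semimartingale with $Y_0=0$ as $Y=J+M+D$, where $J$ is the sum of the jumps of size larger than $1$, $M$ is a local martingale and $D$ is predictable of finite variation. If a sequence $(Y^k)$ satisfies (P-UT), then
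\begin{equation}\label{eq:MS}
\operatorname{TV}(J^k)_T,\quad[M^k,M^k]_T,\quad\operatorname{TV}(D^k)_T\qquad\text{are bounded in }L^0,
\end{equation}
see~\cite[Th\'eor\`eme 1.4]{MS91} or~\cite[Theorem VI.6.15]{JS03}. This yields a standard integrability criterion, whose proof we include.

\begin{lemma}\label{lem:integrable}
Let $X$ be a semimartingale, and let $\vp$ be predictable and bounded on each of the predictable sets $E_k\uparrow\Omega\times[0,T]$. If the processes $Y^k=(\vp1_{E_k})\bullet X$ satisfy (P-UT), then $\vp$ is $X$-integrable and $Y^k\to\vp\bullet X$ in the Emery topology.
\end{lemma}

\begin{proof}
For $l\ge k$ we have $Y^k=1_{E_k}\bullet Y^l$, and the same relation holds for the three parts of the decomposition. The three sequences in~\eqref{eq:MS} are therefore increasing, so they converge a.s. Their increments from $k$ to $l$ are the corresponding quantities for $Y^l-Y^k$. Since the jumps of $M^l-M^k$ are bounded by $2$, stopping and Doob's inequality show that $(Y^k)$ is Cauchy in the Emery topology. Let $Y$ be its limit. By dominated convergence,
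\[
(\vp1_{\{|\vp|\le m\}})\bullet X=\lim_k1_{\{|\vp|\le m\}}\bullet Y^k=1_{\{|\vp|\le m\}}\bullet Y\longrightarrow Y\qquad(m\to\infty).
\]
Convergence of these truncated integrals in the Emery topology characterizes $X$-integrability, and the limit is $\vp\bullet X$; see~\cite{CMS80,SC02}.
\end{proof}

\end{document}
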